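# On the Classification of Convex Space-Filling Polyhedra: There Is No Finite List for Eight Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex polygons that tile the plane by congruent copies form finitely many families, each defined by equations on sides and angles. We show that this fails in three dimensions, already for polyhedra with eight faces. We construct convex octahedra $T_L$, whose vertices are affine functions of a real number $L>2$, such that $T_L$ tiles space if and only if $L$ is an integer. For integer $L$ the polyhedron is a fundamental domain of a crystallographic group, but in each of its tilings every tile has at least $(L-2)/2$ neighbors.

## 1. Introduction

A *space-filler* is a bounded convex polyhedron whose congruent copies cover $\mathbb R^3$ with disjoint interiors. Mirror images are allowed, and the tiling need not be face-to-face. Two tiles are *neighbors* if their intersection is two-dimensional. By an *octahedron* we mean any convex polyhedron with eight faces.

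Determining the space-fillers with a given number of faces is a classical problem connected with the second part of Hilbert's 18th problem; see the survey of Grünbaum and Shephard [7]. The known answers and partial answers to problems of this kind are finite lists of families:

- In the plane, all triangles and quadrilaterals tile, and no convex polygon with seven or more sides does. There are three families of hexagons (Reinhardt [10]) and, by Rao's computer-assisted proof [9], fifteen families of pentagons.
- The convex polyhedra that tile by translations are Fedorov's five types of parallelohedra (Venkov and McMullen; see [8]).
- The tetrahedra that tile face-to-face without mirror images were listed by Sommerville, and Edmonds [5] completed the proof. For recent work without these restrictions see Chentouf and Sun [1].
- Goldberg compiled lists of families of space-fillers according to their number of faces. The list for octahedra is in [6]. These lists were not proved to be complete.

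For tilings on which a group acts transitively, Delone [4] bounded the number of neighbors of a tile in the face-to-face case. Zamorzaev [12] showed that there is no such bound in general. That is a statement about tilings rather than tiles: a long box has tilings with many neighbors per tile, but it also has one with six.

Here we ask whether a finite list of space-filling octahedra can ever be complete. To make this precise, call a *family* any set of polyhedra of one combinatorial type that is defined by finitely many polynomial equations and inequalities in the vertex coordinates, the edge lengths, and the sines and cosines of the angles. This covers linear relations with rational coefficients among the angles, such as those describing the pentagons. The answer is negative.

**Theorem 1.1.** *The space-filling octahedra are not the union of finitely many families. The same holds for the octahedra that are fundamental domains of crystallographic groups.*

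This follows from a more precise statement.

**Theorem 1.2.** *There are convex octahedra $T_L$, for real $L>2$, all of one combinatorial type and with vertices depending affinely on $L$, with the following properties.*

1. *If $L$ is an integer, then $T_L$ is a fundamental domain of a crystallographic group.*
2. *If $L$ is not an integer, then $T_L$ is not a space-filler.*
3. *In every tiling by copies of $T_L$, every tile has at least $(L-2)/2$ neighbors.*

Indeed, by the Tarski–Seidenberg theorem, the values of $L$ for which $T_L$ is similar to a member of a given family form a finite union of points and intervals. If the family consists of space-fillers, part (2) leaves only finitely many points. So finitely many families cannot account for all of $T_3,T_4,\dots$

Part (3) shows that Delone's bound cannot be recovered by choosing the best tiling for each tile. We do not know whether Theorem 1.1 holds with fewer than eight faces.

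Two ingredients of the proof are old. Drawing conclusions about tilings from rational independence of angles belongs to the theory of Dehn invariants; see Debrunner [3]. Forcing a tiling with bumps and dents is standard for non-convex tiles, and Socolar [11] used it to force parquets of arbitrarily long bars. Our tile has a bump and a dent and is nevertheless convex. The best known convex tile with a forced layer structure is the Schmitt–Conway–Danzer biprism [2].

## 2. Preliminaries and outline

### 2.1. The octahedra $T_L$

Let $a,b,c,d$ be real constants within $1/10$ of $2,2,4,1$, respectively. They are chosen in Section 2.3, independently of $L$. Put
$$h=\frac{aL+b-2}{d},$$
so that $h>L$. Define $T=T_L$ by eight inequalities, which also name its faces:
$$
\begin{array}{ll}
0\le x\le L,\quad 0\le y\le 1 & \text{(four walls)},\\
z\ge 0 & \text{(the floor)},\\
ax+by+d(z-h)\le 1 & \text{(the slope)},\\
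ax+by+c(z-h)\le 1 & \text{(the cap)},\\
bx+ay+cz\ge 1 & \text{(the notch)}.
\end{array}
$$

Consider the box $B=[0,L]\times[0,1]\times[0,h]$ and the isometries
$$\iota(x,y,z)=(L-x,\,1-y,\,h-z),\qquad g(x,y,z)=(y,\,x,\,z+h).$$
The plane of the slope passes through the center of $B$ and meets $B$ in a centrally symmetric hexagon. It cuts $B$ into two halves $H$ and $\iota H$, where $H$ contains the origin. Let
$$\Delta=\operatorname{conv}\{(0,0,0),\,(1/b,0,0),\,(0,1/a,0),\,(0,0,1/c)\}\subset H.$$
Since $c>d$, the slope inequality implies the cap inequality for $z\le h$, and the converse holds for $z\ge h$. Therefore, up to boundary points,
$$T=(H\setminus\Delta)\cup g\Delta. \tag{1}$$
In words, a small tetrahedron is cut from the bottom of the half-box, and its mirror image is placed on the triangular top of the half-box.

Combinatorially, $T$ is a truncated tetrahedron. Six of its vertices are in Table 1. The other six are
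$$(0,0,\tfrac1c),\quad (0,0,h+\tfrac1c),\quad (L,0,0),\quad (L,0,\tfrac{b-1}{d}),\quad (0,1,0),\quad (0,1,\tfrac{aL-1}{d}).$$

### 2.2. The angles of $T_L$

The face normals of $T$ do not depend on $L$, so neither does any angle. Write
$$\rho=\sqrt{a^2+b^2},\qquad \nu=\sqrt{a^2+b^2+c^2},\qquad \mu=\sqrt{a^2+b^2+d^2},$$
and define acute angles by
$$\tan\psi=\frac\rho c,\quad \cos\alpha_1=\frac b\nu,\quad \cos\alpha_2=\frac a\nu,\quad \tan\sigma_1=\frac{a\nu}{bc},\quad \tan\sigma_2=\frac{b\nu}{ac},$$
$$\tan\varphi=\frac\rho d,\quad \cos\beta_1=\frac b\mu,\quad \cos\beta_2=\frac a\mu,\quad \tan\tau_1=\frac{a\mu}{bd},\quad \tan\tau_2=\frac{b\mu}{ad},$$
and $\tan\omega=a/b$.

Exactly three edges of $T$ lie in no wall. We call them *key edges*. They are pairwise disjoint, and we label the ends of each as *first* and *second* according to Table 1. Every other edge has dihedral angle $\pi/2$, $\alpha_i$, $\pi-\alpha_i$, $\beta_i$ or $\pi-\beta_i$.

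| Kind of key edge | Dihedral angle | First end | Second end | Dihedral angles of its two faces with the wall at the $i$-th end |
|---|---|---|---|---|
| cap–slope | $\pi-\varphi+\psi$ | $(1/a,0,h)$ | $(0,1/b,h)$ | $\alpha_i,\ \beta_i$ |
| slope–floor | $\varphi$ | $(L-1/a,1,0)$ | $(L,1-1/b,0)$ | $\pi-\beta_i,\ \pi/2$ |
| floor–notch | $\pi-\psi$ | $(0,1/a,0)$ | $(1/b,0,0)$ | $\pi/2,\ \pi-\alpha_i$ |

*Table 1. The key edges.*

We divide the faces other than walls into three *classes*: caps and notches together, slopes, and floors. A *key corner* is a corner of one of these faces at an end of a key edge. Table 2 gives their face angles. Note that all key corners of slopes and floors are obtuse.

| Class | Angle at a first end | Angle at a second end | Other angles |
|---|---|---|---|
| cap or notch | $\sigma_1$ | $\sigma_2$ | $\pi-\sigma_1-\sigma_2$ |
| slope | $\pi-\tau_1$ | $\pi-\tau_2$ | $\tau_1+\tau_2$ |
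| floor | $\pi-\omega$ | $\pi/2+\omega$ | $\pi/2$ |

*Table 2. Face angles.*

The face angles of the walls are integer combinations of $\pi/2$ and
$$\kappa_1=\arctan\frac ca,\quad \kappa_2=\arctan\frac cb,\quad \lambda_1=\arctan\frac da,\quad \lambda_2=\arctan\frac db.$$

### 2.3. Choice of the constants

**Lemma 2.1.** *For almost every $(a,b,c,d)\in(0,\infty)^4$, each of the following two lists is linearly independent over $\mathbb Q$:*

- (i) $\pi,\ \varphi,\ \psi,\ \alpha_1,\ \alpha_2,\ \beta_1,\ \beta_2$;
- (ii) $\pi,\ \sigma_1,\ \sigma_2,\ \tau_1,\ \tau_2,\ \omega,\ \kappa_1,\ \kappa_2,\ \lambda_1,\ \lambda_2$.

*Proof.* The angles are real analytic functions of $(a,b,c,d)$, and there are countably many possible relations. So it suffices to show that no nontrivial relation holds identically.

In (i), only $\psi,\alpha_1,\alpha_2$ depend on $c$. Let their coefficients be $k,k_1,k_2$. Differentiating with respect to $c$ and multiplying by $\nu^2$ gives
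$$-k\rho+k_1\frac{bc}{\sqrt{a^2+c^2}}+k_2\frac{ac}{\sqrt{b^2+c^2}}=0.$$
Letting $c\to0$ gives $k=0$. Dividing by $c$ and letting $c\to0$ again gives $k_1b/a+k_2a/b=0$ for all $a,b$, so $k_1=k_2=0$. The same computation with $d$ eliminates $\varphi,\beta_1,\beta_2$.

In (ii), let $j_1,j_2,k_1,k_2$ be the coefficients of $\sigma_1,\sigma_2,\kappa_1,\kappa_2$. Differentiating with respect to $c$ gives
$$\frac{ab}{\nu}\left(\frac{j_1}{a^2+c^2}+\frac{j_2}{b^2+c^2}\right)=\frac{k_1a}{a^2+c^2}+\frac{k_2b}{b^2+c^2}.$$
Since $\nu$ is not a rational function of $c$, both sides vanish identically. Taking $a\ne b$ shows that all four coefficients are zero. The same computation with $d$ eliminates $\tau_1,\tau_2,\lambda_1,\lambda_2$. Finally, $\omega$ is not constant. ∎

Let $\Omega>0$ be the smallest solid angle at a vertex of $T$. It is a continuous function of $(a,b,c,d)$, and the solid angle of $T$ at any of its points is at least $\Omega$. At $(2,2,4,1)$ we have $\alpha_1=\alpha_2=\arccos(1/\sqrt6)>\pi/3$ and $\beta_1=\beta_2$. We can therefore fix $(a,b,c,d)$ near that point so that Lemma 2.1 applies and
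$$\alpha_1,\alpha_2>\frac\pi3,\qquad 2|\alpha_1-\alpha_2|+2|\beta_1-\beta_2|<\Omega. \tag{2}$$

With this choice the three key edges have different dihedral angles, and the two ends of each have different face angles. Hence $T$ has no nontrivial symmetry, and every copy of it is $fT$ for a unique isometry $f$.

### 2.4. Outline of the proof

The main step is to show that every tile forces its two partners along the cap–slope edge.

**Theorem 2.2.** *If a tiling by copies of $T$ contains $fT$, then it contains $f\iota T$, $fgT$ and $fg^{-1}T$.*

Given this, we can undo the exchange of tetrahedra in (1) everywhere and join the half-boxes in pairs. The result is a tiling by copies of $B$ in which each box carries a crosswise box at each end of its top face. These two boxes leave a gap of length $L-2$, and only boxes of width $1$ fit into it.

Section 3.1 constructs the tilings for integer $L$. Sections 3.2 and 3.3 prove Theorem 2.2, and Section 3.4 studies the gap.

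## 3. Detailed discussion of the proof

### 3.1. The tilings for integer $L$

*Proof of Theorem 1.2(1).* Consider the lattice of translations
$$\Lambda=\{(i,j,2kh):\ i,j,k\in\mathbb Z,\ \ i+j\equiv0 \pmod L\}.$$
It is normalized by $\iota$ and $g$. We have $\iota^2=1$, while $g^2$ and $\iota g\iota g^{-1}$ are the translations by $(0,0,2h)$ and $(L-1,1-L,-2h)$. Both lie in $\Lambda$. Thus
$$G=\Lambda\cup\Lambda\iota\cup\Lambda g\cup\Lambda g\iota$$
is a crystallographic group.

The $\Lambda$-translates of $B=H\cup\iota H$ tile the slabs $2kh\le z\le(2k+1)h$, in rows parallel to the $x$-axis. The $\Lambda$-translates of $gB=gH\cup g\iota H$ tile the remaining slabs, in rows parallel to the $y$-axis. So $H$ is a fundamental domain of $G$. Since $g\in G$, formula (1) shows that $T$ is one too. ∎

### 3.2. Angle sums around edges and in planes

From now on $L>2$ is real, and we fix an arbitrary tiling by copies of $T$. It is locally finite, because the tiles are congruent. In particular, in a small ball around any point $v$, every tile is a cone with apex $v$.

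Call a point of an edge *generic* if it is not a vertex of any tile and all edges through it lie on one line. Each edge has only finitely many non-generic points. At a generic point, every tile containing it contributes a dihedral angle, or $\pi$ if the point is inside one of its faces. These contributions add up to $2\pi$.

**Lemma 3.1.** *A generic point of a key edge lies in exactly three tiles. It lies on a key edge of each of them, and these edges are of the three different kinds.*

*Proof.* Let $n_1,n_2,n_3$ count the key edges of each kind through the point, in the order of Table 1. By Lemma 2.1(i), the coefficients of $\varphi$ and $\psi$ in the angle sum vanish. So $n_1=n_2=n_3$, and this number is positive. One key edge of each kind already contributes $2\pi$. ∎

Let $\Pi$ be a plane with a chosen positive side. We give each key corner lying in $\Pi$ the *sign* $st$, where:

- $s=+1$ or $-1$ according as its tile is on the positive or the negative side of $\Pi$;
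- $t=+1$ or $-1$ according as the corner is at a first or a second end.

**Lemma 3.2.** *Let $v$ be a point of $\Pi$. For each of the three classes, the signs of the key corners of that class that lie in $\Pi$ and have apex $v$ add up to zero.*

*Proof.* Up to a set of area zero, the faces in $\Pi$ of tiles on the positive side cover the same set as those of tiles on the negative side. Faces on the same side do not overlap. Hence the angles that these faces occupy at $v$ have the same sum on both sides. Each such angle is $\pi$, $2\pi$, or a face angle of $T$.

Fix a class. Let $N_1,N_2,N_3$ count its corners at $v$ in $\Pi$ belonging to the three angle columns of Table 2, each with weight $s$. We compare coefficients using Lemma 2.1(ii).

For caps and notches, the coefficients of $\sigma_1$ and $\sigma_2$ give $N_1=N_3$ and $N_2=N_3$. For slopes, the coefficients of $\tau_1$ and $\tau_2$ give the same equations. For floors, the coefficient of $\omega$ gives $N_1=N_2$. In each case $N_1-N_2=0$, as claimed. ∎

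### 3.3. The ends of the key edges

A *key ray* at a point $v$ is a ray from $v$ with an initial segment contained in a key edge. By Lemma 3.1, near $v$ such a ray is surrounded by three tiles. The key edge of each of them either ends at $v$ or passes through $v$.

**Lemma 3.3.** *There are at most two key rays at $v$. If there are two, and all six key edges along them end at $v$, then no further tile contains $v$.*

*Proof.* Assign to a key ray the solid angles at $v$ of its three tiles, counting only half of the solid angle when the key edge passes through $v$. The key edges of one tile are disjoint, so the total assigned to all key rays is at most $4\pi$.

A tile whose key edge passes through $v$ contributes exactly its dihedral angle. The solid angle of a trihedral cone is the sum of its dihedral angles minus $\pi$. So, by Table 1, a tile whose key edge has its $i$-th end at $v$ contributes its dihedral angle plus
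$$\alpha_i+\beta_i-\pi,\qquad \frac\pi2-\beta_i,\qquad\text{or}\qquad\frac\pi2-\alpha_i, \tag{3}$$
according to the kind of the edge. The three dihedral angles add up to $2\pi$. The first term in (3) exceeds $-2\pi/3$ by (2), and the other two are positive. Thus each key ray receives more than $4\pi/3$, and there are at most two.

If all three edges along a ray end at $v$, then by (3) the ray receives at least $2\pi-|\alpha_1-\alpha_2|-|\beta_1-\beta_2|$. By (2), two such rays leave a solid angle smaller than $\Omega$, which is too small for another tile. ∎

The three tiles around a key ray $\ell$ are separated near $v$ by three half-planes, bounded by the line of $\ell$. Each half-plane carries one face from each of two tiles. All dihedral angles are less than $\pi$, so the half-planes lie in three different planes.

Call one of these half-planes *good* if its two faces are of the same class, and $v$ is the first end of both key edges or the second end of both. If two half-planes are good, then so is the third. Indeed, two half-planes involve all three tiles, so $v$ is the same end of all three edges. Moreover, each class occurs exactly twice among the six faces.

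**Lemma 3.4.** *Let $v$ be an end of a key edge, and let $\ell$ be the ray from $v$ along that edge. Then all three half-planes around $\ell$ are good.*

*Proof.* Let $\ell'$ be the ray opposite to $\ell$.

*Case 1: $\ell'$ is not a key ray.* Then all three key edges along $\ell$ end at $v$. By Lemma 3.3 there is at most one other key ray. It is not collinear with $\ell$, so it lies in at most one of the three planes around $\ell$.

Consider one of these planes that contains no other key ray. Its only key corners with apex $v$ are those of the two faces on its half-plane, and their tiles lie on opposite sides. By Lemma 3.2 this half-plane is good. So at least two half-planes are good, and hence all three.

*Case 2: $\ell'$ is a key ray, and no key edge passes through $v$.* By Lemma 3.3, the only tiles containing $v$ are the six around $\ell$ and $\ell'$. Let $Y$ be the tile with a cap–slope edge along $\ell$, and let $v$ be the $i$-th end of that edge.

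The edge $e$ of $Y$ at $v$ between the cap and a wall has dihedral angle $\alpha_i$, and it makes the angle $\sigma_i$ with $\ell$. Apply Lemma 2.1(i) to the angle sum around $e$ near $v$. It shows that some tile $Z$ has an edge of dihedral angle $\pi-\alpha_i$ along $e$. Since $Z$ is one of the six tiles, Table 1 shows that $v$ is the $i$-th end of its floor–notch edge, and that $e$ runs along its notch. So $e$ also makes the angle $\sigma_i$ with the key ray of $Z$.

As $\sigma_i\ne\pi/2$, that ray is $\ell$ and not $\ell'$. The cap of $Y$ and the notch of $Z$ therefore lie on the same half-plane around $\ell$, which is good.

The same argument applies to the edge of $Y$ at $v$ between the slope and a wall. This edge has dihedral angle $\beta_i$ and makes the angle $\pi-\tau_i\ne\pi/2$ with $\ell$. We obtain a second good half-plane, so all three are good.

*Case 3: some key edge along $\ell$ passes through $v$.* We show that this is impossible. Here $\ell$ and $\ell'$ are the only key rays. One or two key edges pass through $v$, and each remaining kind of key edge ends at $v$ twice, once along $\ell$ and once along $\ell'$.

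We first find a class, either slopes or floors, with exactly two key corners at $v$. Every key edge bounds a slope or a floor. If two edges pass through $v$, take such a class from the kind that ends at $v$. If one edge passes through $v$, take such a class from that edge; this class occurs in exactly one of the other two kinds.

In both situations the two corners are obtuse. They belong to tiles $Y$ and $Y'$ having key edges of the same kind along $\ell$ and $\ell'$, respectively. By Lemma 3.2 the two corners lie in one plane.

Suppose that $Y$ and $Y'$ occupy the same dihedral wedge around the line $\ell\cup\ell'$. Then the two corners lie on the same half-plane, with their tiles on the same side of it. They are obtuse and start from opposite rays, so they overlap. This is a contradiction.

Otherwise only one edge passes through $v$, and the other two kinds appear in opposite orders around $\ell$ and $\ell'$. Let $\theta$ be the dihedral angle of the key edges of $Y$ and $Y'$, and let $\theta'$ be that of the other kind ending at $v$. In a suitable angular coordinate around the line, $Y$ occupies $[0,\theta]$ and $Y'$ occupies $[\theta',\theta+\theta']$. For the two corners to be coplanar, one of $\theta'$, $\theta+\theta'$, $\theta'-\theta$ must be a multiple of $\pi$. But $\theta$ and $\theta'$ are distinct numbers in $(0,\pi)$, and $\pi<\theta+\theta'<2\pi$. This is again a contradiction. ∎

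*Proof of Theorem 2.2.* We may assume that $f$ is the identity. Apply Lemma 3.4 at the first end $v=(1/a,0,h)$ of the cap–slope edge of $T$.

One of the other two tiles along this edge has the first end of its slope–floor edge at $v$, and has its slope against the slope of $T$. An isometry is determined by the images of a point, a ray from it, a half-plane along that ray, and a side of that half-plane. So only one copy of $T$ is in this position, and $\iota T$ is such a copy.

The third tile has the first end of its floor–notch edge at $v$, and has its notch against the cap of $T$. For the same reason it is $gT$.

Finally, apply Lemma 3.4 at the first end of the floor–notch edge of $T$. Some tile $f'T$ has its cap–slope edge along this edge, with the same first end. By what was just proved, $f'gT=T$. Hence $f'=g^{-1}$. ∎

### 3.4. Boxes and the gap between them

By Theorem 2.2, the map $fT\mapsto fgT$ is a permutation of the tiles. Remove from each tile $fT$ the tetrahedron $fg\Delta$ and attach it to the tile $fgT$. By (1), this turns every $fT$ into $fH$, so the half-boxes $fH$ tile space.

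The map $fT\mapsto f\iota T$ pairs the tiles, and $fH\cup f\iota H=fB$. Therefore the boxes $fB$ also tile space. Each original tile $fT$ overlaps exactly two of these boxes, namely $fB$ and $fgB$.

*Proof of Theorem 1.2(2) and (3).* Choose any tile, and choose coordinates so that it is $\iota T$. By Theorem 2.2, the tiling by boxes contains $B$ and
$$A_0=gB=[0,1]\times[0,L]\times[h,2h],$$
$$A^*=\iota g^{-1}B=[L-1,L]\times[1-L,1]\times[h,2h].$$
These two boxes stand on the two ends of the top face of $B$.

Choose $y_0\in(0,1)$ so that, for every integer $k\in[1,L-1]$, the point $p_k=(k,y_0,h)$ is not a vertex of a box and all box edges through it are parallel to the $y$-axis. Only finitely many values of $y_0$ are excluded.

Let $k$ be an integer with $1\le k<L-1$. Suppose that a box $A_{k-1}$ occupies the quadrant $\{x\le k,\ z\ge h\}$ near $p_k$, as $A_0$ does for $k=1$. The box $B$ occupies $\{z\le h\}$ near $p_k$. All dihedral angles of boxes are right angles, so the remaining quadrant $\{x\ge k,\ z\ge h\}$ is occupied by a single box $A_k$, whose edges are parallel to the axes.

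The length $w$ of $A_k$ in the $x$-direction is $1$, $L$ or $h$. Since $A_k$ does not overlap $A^*$, we have $k+w\le L-1$. As $h>L$, this forces
$$w=1\qquad\text{and}\qquad k+1\le L-1.$$
In particular, $A_k$ occupies the quadrant $\{x\le k+1,\ z\ge h\}$ near $p_{k+1}$, and the induction continues.

If $L$ were not an integer, then $k=\lfloor L-1\rfloor$ would satisfy $1\le k<L-1$ but violate $k+1\le L-1$. This proves (2).

For integer $L$ we have found $L-2$ different boxes $A_1,\dots,A_{L-2}$. Each meets the rectangle $[1,L-1]\times[0,1]\times\{h\}$ in a two-dimensional set, and this rectangle is part of the floor of $\iota T$. So each of these boxes is overlapped by some neighbor of $\iota T$. A tile overlaps only two boxes, and hence $\iota T$ has at least $(L-2)/2$ neighbors. This proves (3). ∎

## References

1. A. A. Chentouf and Y. Sun, Tetrahedra tiling problem, arXiv:2312.01654.
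2. L. Danzer, A family of 3D-spacefillers not permitting any periodic or quasiperiodic tiling, in *Aperiodic '94*, World Scientific, 1995, 11–17.
3. H. E. Debrunner, Über Zerlegungsgleichheit von Pflasterpolyedern mit Würfeln, *Arch. Math.* 35 (1980), 583–587.
4. B. N. Delone, Proof of the fundamental theorem in the theory of stereohedra, *Dokl. Akad. Nauk SSSR* 138 (1961), 1270–1272.
5. A. L. Edmonds, Sommerville's missing tetrahedra, *Discrete Comput. Geom.* 37 (2007), 287–296.
6. M. Goldberg, On the space-filling octahedra, *Geom. Dedicata* 10 (1981), 323–335.
7. B. Grünbaum and G. C. Shephard, Tilings with congruent tiles, *Bull. Amer. Math. Soc. (N.S.)* 3 (1980), 951–973.
8. P. McMullen, Convex bodies which tile space by translation, *Mathematika* 27 (1980), 113–121.
9. M. Rao, Exhaustive search of convex pentagons which tile the plane, arXiv:1708.00274.
10. K. Reinhardt, *Über die Zerlegung der Ebene in Polygone*, Dissertation, Frankfurt am Main, 1918.
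11. J. E. S. Socolar, Hexagonal parquet tilings: $k$-isohedral monotiles with arbitrarily large $k$, *Math. Intelligencer* 29 (2007), no. 2, 33–38.
12. A. M. Zamorzaev, On non-normal regular partitions of Euclidean space, *Dokl. Akad. Nauk SSSR* 161 (1965), 30–32.
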